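# How much less is different: the lifetime of activity with inhibition, from sparse networks to complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a complete graph of stochastic neurons, the inhibitory weight moves the absorbing transition. Tree-like mean-field theory predicts that in a sparse network it does not. We resolve the crossover for every diverging in-degree $K\le N$, treating the stochastic dynamics on a frozen random network with no mean-field assumption. Activity dies in logarithmic time below the sparse critical line, and lasts exponentially long in $N$ beyond the complete-graph line. Between the lines, for $1\ll K\ll N$, it has density $O(1/K)$ and lifetime $\exp[(\mathcal A+o(1))N/K]$, up to a logarithmic transient. We give $\mathcal A$ by a variational formula, and in closed form near threshold. As a consequence, the onset of superpolynomial lifetimes is independent of inhibition precisely when $K=o(N/\log N)$.

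---

The transition between silence and self-sustained activity is central to the hypothesis that neuronal networks work near criticality [1]. With inhibitory neurons, its location depends on the topology. In the complete graph (CG) it moves with the relative inhibitory weight $g$ [2]. Menesse and Kinouchi [3] found, by a tree-like mean-field approximation and simulations, that at low connectivity it does not. They associate the CG result with all-to-all coupling, and suggest $K/N\approx0.03$ as a practical boundary between low and high connectivity. Their theory does not describe this crossover.

Between the two critical lines lies the low-activity intermediate (LAI) phase, studied through annealed networks and simulations in Refs. [4,5]. Larremore *et al.* [6] had earlier observed that inhibition makes activity effectively ceaseless. They introduced a Poisson branching function, and a Fokker–Planck argument on the CG line led them to a lifetime $\exp(\mathrm{const}\cdot N/K)$ with an undetermined constant. The closest rigorous results that we know concern the threshold contact process, which is monotone and has no inhibition [7,8], and bootstrap percolation with inhibition, where each node activates only once [9]. Here we obtain the exact lifetime exponent of the LAI phase on a frozen network, and use it to locate the crossover.

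We take the model in the form analyzed in Ref. [3], without leak or external field. There are $N_E=pN$ excitatory and $N_I=qN$ inhibitory neurons, with $0<p<1$ and $q=1-p$. Each neuron independently chooses $pK$ distinct excitatory and $qK$ distinct inhibitory inputs, uniformly and once and for all. Self-connections are allowed, so $K=N$ is the CG.

Given the state $X[t]\in\{0,1\}^N$, the neurons fire independently at time $t+1$ with probabilities

$$
\pi_i=(1-rX_i)\,f\!\left(\frac{\lambda}{K}\,(m_i^E-g\,m_i^I)^+\right). \tag{1}
$$

Here $m_i^{E}$ and $m_i^{I}$ count the active inputs of neuron $i$, $\lambda=\Gamma J$ is the gain times the excitatory weight, and $g>0$. The firing function $f:[0,\infty)\to[0,1]$ is concave and nondecreasing, with $f(0)=0$ and $f'(0)=1$.

The choice $r=0$ gives the Larremore *et al.* model. The choice $r=1$ gives the refractory Gerstner–Galves–Löcherbach (GGL) model, for which we assume $f(p\lambda)<1$. This covers the GGL model with the rational function $v/(1+v)$, and the Larremore *et al.* model with the rational or the linear saturating function.

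For large $K$, the sparse and CG critical lines are $R=1$ and $R_{\rm CG}=1$, where

$$
R=p\lambda,\qquad R_{\rm CG}=(p-gq)\lambda .
$$

Let $\rho$, $\rho_E$ and $\rho_I$ be the active fractions of the network and of the two populations. Let $\tau$ be the first time at which no neuron is active. For a given wiring, let $\bar\tau=\max_X\mathbb E_X\tau$ be the mean lifetime from the longest-lived initial state.

**Theorem 1.** *Fix the parameters and let $K\to\infty$ in any way with $K\le N$. There are constants $C,\kappa>0$ and $\theta<1$ such that, with probability tending to one, the wiring has the following properties.*

*(a) If $R<1$, then $\bar\tau\le C\log N$.*

*(b) If $R_{\rm CG}>1$ and initially $\rho_E,\rho_I\to\rho_0\in(0,1)$, then $\mathbb P(\tau\ge e^{\kappa N})\to1$. Here $\kappa$ may depend on $\rho_0$.*

*(c) If $R_{\rm CG}<1$, then $\mathbb E\rho[t]\le C\theta^t+C/K$ from every initial state, and $\bar\tau\le C\log K+e^{CN/K}$.*

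*(d) If $R_{\rm CG}<1<R$ and $N/K\to\infty$, then*

$$
e^{(\mathcal A-o(1))N/K}\le\bar\tau\le e^{(\mathcal A+o(1))N/K}+C\log K. \tag{2}
$$

*The constant $\mathcal A\in(0,\infty)$ depends only on $(p,\lambda,g)$ and is given by Eq. (S10).*

To describe $\mathcal A$, we measure activity in units of $n=N/K$. A state has $xn$ excitatory and $yn$ inhibitory spikes, and $s=x+y=K\rho$. With independent Poisson variables $P_x,P_y$ of means $x,y$, define

$$
F(x,y)=\mathbb E(P_x-gP_y)^+,\qquad T(u)=\lambda F(pu,qu). \tag{3}
$$

We call $u(X)=\lambda F(x,y)$ the *drive* of the state. The ratio $T(u)/u$ is the branching function of Ref. [6] for homogeneous weights. In the LAI phase, $R_{\rm CG}<1<R$, the map $T$ has a unique positive fixed point $u^*$.

With $h(x|m)=x\log(x/m)-x+m$, the cost of changing the drive from $u$ to $v$ in one step is

$$
c(u,v)=\min\{H_u(x,y):\lambda F(x,y)=v\},\qquad H_u(x,y)=h(x|pu)+h(y|qu). \tag{4}
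$$

**Theorem 2.** *In the setting of Theorem 1(d), suppose that $T$ is nondecreasing on $(0,u^*]$. This holds throughout the LAI phase if $g\le p/q$, and for every $g$ if $R$ is close enough to $1$. Then*

$$
\mathcal A=\inf\Big\{\sum_{t<d}c(u_t,u_{t+1}):\ d\ge1,\ u_0=u^*,\ u_1,\dots,u_{d-1}>0,\ u_d=0\Big\}. \tag{5}
$$

*Start from any states with $s$ bounded and $x$ bounded away from zero. Then $(K/N)\log\tau\to\mathcal A$ in probability. Also $K\rho[t]\to u^*$ in probability whenever $t\to\infty$ with $t\le e^{(\mathcal A-\varepsilon)N/K}$ for a fixed $\varepsilon>0$. Finally, as $R\downarrow1$ with $p$ and $g$ fixed,*

$$
u^*\sim\frac{R-1}{q\min(g,1)},\qquad \mathcal A\sim\frac{p\,(R-1)^2}{q\min(g,1)}. \tag{6}
$$

The condition $g\le p/q$ includes every $g$ for which a CG line exists. For stronger inhibition the map need not settle: as $g\to\infty$ it tends to the Ricker map $Rue^{-qu}$, which is chaotic for suitable large $R$. Theorem 1(d) therefore makes no assumption about the attractors of $T$.

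These results locate the crossover. Inside the LAI region they give:

| Connectivity | Lifetime $\bar\tau$ |
|---|---|
| $K\to\infty$, $K=o(N/\log N)$ | larger than every power of $N$ |
| $K\sim N/(a\log N)$ | $N^{a\mathcal A+o(1)}$ |
| $K/N$ bounded away from $0$ | $O(\log N)$ |

Thus the independence of inhibition found in Ref. [3] extends to all diverging $K=o(N/\log N)$. Once $K$ is at least of order $N/\log N$, superpolynomial lifetimes begin only at the CG line. All-to-all coupling is not needed, and no fixed ratio $K/N$ separates the two behaviors as $N\to\infty$.

Equation (6) also shows how inhibition can appear to control the transition in a finite experiment. Activity outlasts an observation time $t_{\rm obs}$ when $\mathcal AN/K$ exceeds $\log t_{\rm obs}$. If $(K/N)\log t_{\rm obs}$ is a small fixed number and $N/K\to\infty$, the apparent threshold is

$$
R_{\rm app}-1\simeq\sqrt{\frac{q\min(g,1)}{p}\,\frac KN\,\log t_{\rm obs}}. \tag{7}
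$$

The shift grows with $K/N$, in qualitative agreement with the simulations of Ref. [3]. To leading order it stops growing with $g$ at $g=1$.

The proofs are in the Supplemental Material. The first step is an estimate on the wiring that holds for all $2^N$ states at once. It remains valid over exponentially long times, whatever correlations develop between state and wiring. The second step uses the spanning-forest method of Freidlin and Wentzell [10]; see Ref. [11] for related work on randomly perturbed maps. That method normally assumes finitely many recurrent classes. We avoid this assumption because the drive is one-dimensional and small errors have quadratic cost, an idea close in spirit to Ref. [12].

In conclusion, the LAI phase behaves as a population of effective size $N/K$. Inhibition sets its density and its barrier to extinction, while excitation alone sets its onset. We have not treated bounded $K$, the two critical lines themselves, leak, or heterogeneous weights. When the monotonicity condition of Theorem 2 fails, we determine the exponent only for the longest-lived initial state.

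---

# Supplemental Material

Primes denote the next time step, and $P\in\{E,I\}$ denotes a population. We identify a state with its set of active neurons. Constants $C$ may change from line to line and never depend on $N$ or $K$. Throughout, $K$ is sufficiently large. We write $\Lambda=\lambda\max(1,g)$ and $\ell=\max(R_{\rm CG},0)$.

## I. Analytical calculations on the frozen network

### A. Wiring estimates valid for all states

Put $\psi(j,k)=Kf(\lambda(j-gk)^+/K)$. This function is $\Lambda$-Lipschitz in each variable, and $0\le\psi(j,k)\le\lambda j$. Define

$$
\mu_P(X)=\frac K{N_P}\sum_{i\in P}\pi_i=K\,\mathbb E[\rho_P'\mid X].
$$

Let $\langle\cdot\rangle$ denote the average over wirings at fixed $X$. Under this average the pairs $m_i=(m_i^E,m_i^I)$ are independent and identically distributed. Their components are independent hypergeometric variables with means $x$ and $y$.

By Hoeffding's comparison [13, Theorem 4], sampling without replacement has smaller exponential moments than sampling with replacement. Hence, for real $\omega$,

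$$
\langle e^{\omega m^E}\rangle\le e^{x(e^\omega-1)},\qquad \langle e^{\omega m^I}\rangle\le e^{y(e^\omega-1)}. \tag{S1}
$$

**Lemma 1.** *With probability tending to one, every state $X$ with $a=|X|\ge1$ satisfies the following.*

*(i) $|\mu_P-(1-r\rho_P)\langle\psi(m)\rangle|\le K^{-1/4}(1+s)$ for $P=E,I$.*

*(ii) If $a\le N/\sqrt K$, fewer than $a/\sqrt K$ neurons have $K^{3/4}$ or more inputs in $X$.*

*(iii) At most $a[2K+3\log(eN/a)]$ links start in $X$.*

*Proof.* (i) Let $\tilde m$ be an independent copy of $m$, and let $\Delta=m-\tilde m$. Jensen's inequality, symmetry, the convexity of $\cosh$ and (S1) give, for $|\omega|\le1/(2\Lambda)$,

$$
\langle e^{\omega(\psi-\langle\psi\rangle)}\rangle\le\big\langle\cosh\big(\omega\Lambda(|\Delta^E|+|\Delta^I|)\big)\big\rangle\le\tfrac12\sum_P\langle\cosh(2\omega\Lambda\Delta^P)\rangle\le e^{8\Lambda^2\omega^2s}.
$$

Apply Chernoff's bound to $\sum_{i\in P}(1-rX_i)(\psi(m_i)-\langle\psi\rangle)$ with $\omega=\pm K^{-1/4}/(16\Lambda^2)$. For a fixed $X$, (i) fails with probability at most $4e^{-\kappa N(1+s)/\sqrt K}$, where $\kappa=\min(p,q)/(32\Lambda^2)$. Since $Ns=K|X|$, the sum over all $X$ is at most

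$$
4e^{-\kappa N/\sqrt K}\big(1+e^{-\kappa\sqrt K}\big)^N\to0 .
$$

(ii) By (S1), a given neuron has at least $K^{3/4}$ inputs in $X$ with probability at most $(eK^{1/4}a/N)^{K^{3/4}}$. For $a/N\le K^{-1/2}$, the base is at most $(a/eN)^{1/4}$. There are at most $(eN/a)^{2a}$ ways to choose $X$ and $\lceil a/\sqrt K\rceil$ neurons. So failure at size $a$ has probability at most

$$
(eN/a)^{2a-aK^{1/4}/4}\le(a/eN)^{2a}.
$$

The sum over $a\ge1$ tends to zero by dominated convergence.

(iii) By (S1) with $\omega=1$, the bound fails for a fixed $X$ with probability at most $(a/eN)^{3a}$. The union bound gives the same sum as in (ii). ∎

From now on the wiring is fixed and satisfies Lemma 1. Put

$$
\phi=f\big(\lambda(p\rho_E-gq\rho_I)^+\big)=\psi(x,y)/K .
$$

The variances of $m^E$ and $m^I$ are at most $x$ and $y$, so (i) gives

$$
|\mu_P-(1-r\rho_P)K\phi|\le K^{-1/4}(1+s)+\Lambda\sqrt{2s}. \tag{S2}
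$$

Now suppose that $n\to\infty$ and $s\le M$ for a fixed $M$. The $k$th factorial moment of $m^E$ is $(pK)_k(xn)_k/(pN)_k=x^k+o(1)$, and similarly for $m^I$. So the two counts are asymptotically Poisson. Moreover $\psi(j,k)\to\lambda(j-gk)^+$, the variables $\psi(m)$ are uniformly integrable, and $\rho_P\to0$. Hence

$$
\mu_P(X)=u(X)+o(1)\quad\text{uniformly for }s\le M. \tag{S3}
$$

### B. Absorbing and active phases

*Proof of Theorem 1(a).* Since $\pi_i\le\lambda m_i^E/K$, the quantity $\max_i\mathbb P(X_i[t]=1)$ is multiplied by at most $R$ at each step. Thus $\mathbb P(\tau>t)\le NR^t$. ∎

*Proof of Theorem 1(b).* Let $D=|\rho_E-\rho_I|$ and $f_*=rf(R)<1$. We have $r\phi\le f_*$ and

$$
\lambda(p\rho_E-gq\rho_I)=R_{\rm CG}\,\rho+\lambda pq(1+g)(\rho_E-\rho_I). \tag{S4}
$$

The map $G(\rho)=(1-r\rho)f(R_{\rm CG}\rho)$ exceeds $\rho$ for small $\rho>0$. Choose $\rho_+=1$ if $r=0$, and $\rho_+\in(\max(\rho_0,f(R)),1)$ if $r=1$. Then choose $\rho_-\in(0,\rho_0)$ so small that $G>\rho_-$ on $[\rho_-,\rho_+]$.

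Fix $\eta>0$. By (S2) and Hoeffding's inequality, both $\rho_P'$ lie within $2\eta$ of $(1-r\rho_P)\phi$, except with probability $4e^{-2\eta^2\min(p,q)N}$. On that event, (S4) gives

$$
|\rho'-G(\rho)|\le CD+2\eta,\qquad D'\le f_*D+4\eta .
$$

For small $\eta$, these bounds keep the state in the region $\rho_-\le\rho\le\rho_+$, $D\le4\eta/(1-f_*)$. A union bound over $e^{\kappa N}$ steps, with $\kappa$ small, finishes the proof. ∎

### C. Return to low activity and the cost of silence

Assume $R_{\rm CG}<1$ from here on. Let

$$
L=s+BKD,\qquad B=2\lambda(1+g)/(1-f_*),
$$

so that $s\le L\le Cs$.

The conditional variance of $K\rho_P'$ is at most $K\mu_P/N_P\le C(1+s)$. Together with (S2), this gives, for any fixed $\eta>0$,

$$
\mathbb E\big|K\rho_P'-(1-r\rho_P)K\phi\big|\le\eta s+C_\eta .
$$

By (S4), $K\phi\le\ell s+\lambda(1+g)KD$. Therefore

$$
\mathbb E[L'\mid X]\le[\ell+(1+2B)\eta]\,s+\tfrac12(1+f_*)BKD+C .
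$$

Taking $\eta$ small, we obtain $\theta<1$ and $C_0\ge1$ such that

$$
\mathbb E[L'\mid X]\le\theta L+C_0\quad\text{for every }X. \tag{S5}
$$

Iteration proves the density bound in Theorem 1(c).

Let $\mathcal B=\{L\le M_0\}$ with $M_0=2C_0/(1-\theta)$. Outside $\mathcal B$, the mean of $L$ contracts by the factor $(1+\theta)/2$ at each step. The mean time to reach $\mathcal B$ is therefore at most $C\log(2+s)$.

**Lemma 2.** *Suppose that from every state in $\mathcal B$ there is a stopping time $\zeta\ge1$ with $\mathbb E\zeta\le t_1$ and $\mathbb P(\tau\le\zeta)\ge w$. Then $\mathbb E_X\tau\le C\log(2+s)+Ct_1/w$ for every $X$.*

*Proof.* Wait until the process reaches $\mathcal B$. Then repeat rounds, each consisting of a run up to $\zeta$ followed by a return to $\mathcal B$. By (S5), $L[t]-C_0t$ is a supermartingale, so $\mathbb EL[\zeta]\le M_0+C_0t_1$. Each round thus has conditional mean duration at most $Ct_1$. Activity survives $k$ rounds with probability at most $(1-w)^k$. ∎

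**Lemma 3.** *Fix $M\ge1$. Uniformly over states with $s\le M$,*

$$
\mathbb P_X(\tau\le\lceil Mn\rceil)\ge\exp\{-2n[p\mu_E+q\mu_I+o(1)]\}.
$$

*Proof.* At each step, require every neuron with $\pi_i\le1/2$ to stay silent. This has conditional probability at least $\exp(-2\sum_i\pi_i)$.

Every other neuron has more than $K/(2\lambda)\ge K^{3/4}$ active inputs. By Lemma 1(ii), at most $MnK^{-k/2}$ neurons are active after $k$ such steps. The number of spikes strictly decreases, so silence is reached within $\lceil Mn\rceil$ steps.

In the initial state, $\sum_i\pi_i=n(p\mu_E+q\mu_I)$. After $k\ge1$ steps, Lemma 1(iii), whose bound increases with $a$, gives $\sum_i\pi_i\le C(1+k)MnK^{-k/2}$. These later terms sum to $o(n)$. ∎

Apply Lemmas 2 and 3 with $\zeta=\lceil M_0n\rceil$. Since $\mu_P$ is bounded on $\mathcal B$ and $n\ge1$, there is a constant $C_*$ such that

$$
\mathbb E_X\tau\le C\log(2+s)+e^{C_*n}. \tag{S6}
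$$

As $s\le K$, this completes Theorem 1(c).

## II. Lifetime in the intermediate phase

In this section $R_{\rm CG}<1<R$ and $n\to\infty$.

### A. The Poisson map and the one-step cost

The derivatives of $F$ are mean increments of $(P_x-gP_y)^+$ when one Poisson variable is raised by one. This gives

$$
xe^{-y}\le F\le x,\qquad e^{-y}\le\partial_xF\le1,\qquad|\partial_yF|\le\min(g,x). \tag{S7}
$$

In particular, $F=0$ exactly when $x=0$, so $c(u,0)=pu$. Also $c(u,v)=0$ exactly when $v=T(u)$.

Write $T(u)=\lambda\,\mathbb ES_u^+$, where $S_u=P_{pu}-gP_{qu}$ is viewed as a compound Poisson process in $u$. For $u<v$ we have $\mathbb E[S_u/u\mid S_v]=S_v/v$. By Jensen's inequality, $T(u)/u$ is nonincreasing. The decrease is strict: given one jump of each sign by time $v$, $S_u$ can have either sign.

The limits of $T(u)/u$ at $0$ and $\infty$ are $R$ and $\ell$. So there is a unique positive fixed point $u^*$, with $T(u)>u$ below it and $T(u)<u$ above it.

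If $g\le p/q$, then $S_u$ is a submartingale and $T$ is nondecreasing. For any $g$, $T$ is smooth, $T'(0)>0$, and $u^*\to0$ as $R\downarrow1$. This proves the two sufficient conditions in Theorem 2.

**Lemma 4.** *Along any sequence of states with $s$ bounded and $u(X)\to u>0$, the pair $(x',y')$ satisfies a large deviation principle with speed $n$ and rate $H_u$. The drive $u(X')$ satisfies one with rate $c(u,\cdot)$.*

*Proof.* By Lemma 1(ii), all but $o(n)$ neurons have $\pi_i\le\lambda K^{-1/4}$. By conditional independence and (S3),

$$
\frac1n\log\mathbb E\,e^{n(\omega_1x'+\omega_2y')}\to pu(e^{\omega_1}-1)+qu(e^{\omega_2}-1).
$$

The limit is finite and differentiable everywhere. The Gärtner–Ellis theorem [14, Theorem 2.3.6] then gives the large deviation principle with its Legendre transform $H_u$ as rate. The contraction principle [14, Theorem 4.2.1], applied to the continuous map $\lambda F$, gives the rate $c(u,\cdot)$. ∎

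**Lemma 5.** *The function $\sqrt c$ is Lipschitz on compact subsets of $(0,\infty)^2$.*

*Proof.* From $h(x|m)\ge(\sqrt x-\sqrt m)^2$ we get

$$
H_u(x,y)\ge(\sqrt x-\sqrt{pu})^2+(\sqrt y-\sqrt{qu})^2\ge(\sqrt{x+y}-\sqrt u)^2. \tag{S8}
$$

Let $(u,v)$ range over a compact set. Since $c(u,v)\le H_u(v/\lambda,0)$, the minimizers in Eq. (4) stay bounded. They also satisfy $x\ge v/\lambda$, by (S7).

On such a region, (S8) shows that $\partial_uH=(u-x-y)/u$ and $\partial_xH=\log(x/pu)$ are both $O(\sqrt H)$. So $\sqrt H$ is Lipschitz in $u$ and in $x$. By (S7), a change $\Delta v$ can be produced by changing $x$ alone, by at most $e^y|\Delta v|/\lambda$. ∎

### B. Existence of the exponent

We first choose a window $[\alpha,\beta)$ of drives. Suppose $u\le\beta$ and $H_u(x,y)\le C_*+1$. By (S8), $(x,y)$ is within $C(1+\sqrt\beta)$ of $(pu,qu)$. Since $T(u)\le\ell u+\Lambda\sqrt{2u}$, it follows that

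$$
\lambda F(x,y)\le\ell\beta+C(1+\sqrt\beta).
$$

We can therefore fix $\beta>\max(u^*,\lambda M_0)$ so large that

$$
c(u,v)>C_*+1\quad\text{whenever }u\le\beta\le v .
$$

For every sufficiently small $\alpha>0$, the map $T$ then sends $[\alpha,\beta]$ into $(\alpha,\beta)$.

Next choose $M>\max(M_0,\beta/\lambda)$ so large that

$$
H_u(x,y)\ge C_*+2+\max_{[\alpha,\beta]^2}c\quad\text{whenever }u\in[\alpha,\beta],\ x+y\ge M .
$$

Let $\sigma\le\tau$ be the exit time from

$$
\mathcal D=\{X:\ \alpha\le u(X)<\beta,\ s\le M\}.
$$

Divide $[\alpha,\beta)$ into $k\le2\beta/\delta$ intervals with lengths between $\delta/2$ and $\delta$. Mark a point $u_i$ in each. We arrange that $u^*$ is marked and is interior to its interval, whose index we call $j^*$.

The intervals divide $\mathcal D$ into cells $1,\dots,k$. These are nonempty for large $n$, as states with $y=0$ show. Label the complement of $\mathcal D$ by $0$, and put

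$$
c_{il}=c(u_i,u_l),\qquad c_{i0}=c_0(u_i),\qquad c_0(u)=\inf_{v\notin[\alpha,\beta)}c(u,v).
$$

The bound on $\partial_uH$ in Lemma 5 shows that $\sqrt{c_0}$ is also Lipschitz. In this subsection, constants may depend on $\alpha,\beta,M$ but not on $\delta$.

Fix $\delta$. By Lemmas 4 and 5 and compactness, for large $N$ every state $X$ in cell $i$ satisfies

$$
\mathbb P_X(X'\text{ has label }l)=e^{-n\gamma},\qquad|\sqrt\gamma-\sqrt{c_{il}}|\le C\delta . \tag{S9}
$$

The event $s'>M$ does not affect these exponents, by the choice of $M$.

A *forest rooted at* $S\subset\{0,\dots,k\}$ assigns one outgoing edge to each vertex outside $S$, with no cycles. Its cost is the sum of $c_{il}$ over its edges. Let $W_0$ and $W_{0j}$ be the minimum costs for the root sets $\{0\}$ and $\{0,j\}$. We will prove Theorem 1(d) with

$$
\mathcal A=\lim_{\alpha\to0}\ \lim_{\delta\to0}\Big(W_0-\min_{1\le j\le k}W_{0j}\Big). \tag{S10}
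$$

*Step 1: the forest costs are bounded uniformly in $\delta$.* Send each $i$ to the interval containing $T(u_i)$. Each such edge costs $O(\delta^2)$ by Lemma 5, so the total is $O(\delta)$.

This graph has cycles, possibly loops. Choose one marked point on each cycle, and order them as $w_1<\dots<w_d$. For $l\ge2$, redirect the cycle edge entering $w_l$ so that it enters $w_{l-1}$. The new edge costs at most $C(w_l-w_{l-1}+\delta)^2$. Redirect the cycle edge entering $w_1$ to $0$, at bounded cost.

The result is a forest rooted at $0$, and its cost is bounded because the gaps sum to at most $\beta$. Deleting the edge out of $j$ from an optimal forest then gives $W_{0j}\le W_0\le C$.

*Step 2: escape probabilities.* For $X$ in cell $j$, let $e_j(X)$ be the probability of leaving $\mathcal D$ before returning to cell $j$. The sequence of labels is not Markovian, so we represent this one excursion by an averaged chain.

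Put $\bar P_{jl}=\mathbb P_X(X'\text{ has label }l)$. For $i\ne j$, let $G_i$ be the expected number of visits to cell $i$ during the excursion. Let $G_i\bar P_{il}$ be the expected number of transitions from $i$ to $l$ during it. Each $\bar P_{il}$ is an average of true transition probabilities, so it satisfies (S9). Counting arrivals gives

$$
G_l=\bar P_{jl}+\sum_{i\ne0,j}G_i\bar P_{il}\quad(l\ne0,j),\qquad e_j(X)=\bar P_{j0}+\sum_{i\ne0,j}G_i\bar P_{i0}.
$$

These equations have a unique solution, since every $\bar P_{i0}$ is positive. They identify $e_j(X)$ with the escape probability of the Markov chain $\bar P$.

By the matrix-tree theorem (see [10, Chapter 6]), this probability equals $Z_0/Z_{0j}$. Here $Z_0$ and $Z_{0j}$ sum the products of the $\bar P_{il}$ over all forests with the indicated roots.

A forest has at most $k$ edges. By (S9) and the triangle inequality in $\mathbb R^k$, its true exponent and its cost satisfy

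$$
\Big|\big(\textstyle\sum\gamma_{il}\big)^{1/2}-\big(\sum c_{il}\big)^{1/2}\Big|\le C\delta\sqrt k\le C\sqrt\delta .
$$

The number of forests does not depend on $N$, and the minimum costs are bounded by Step 1. Hence, for large $N$,

$$
\Big|\frac1n\log e_j(X)+W_0-W_{0j}\Big|\le C\sqrt\delta . \tag{S11}
$$

*Step 3: the exit time.* The expected number of visits to cell $j$ before $\sigma$ is at most $1/\min e_j$. Conversely, starting in cell $j$,

$$
\mathbb P(\sigma\le t)\le t\,\max e_j . \tag{S12}
$$

By (S11), the upper and lower limits of $n^{-1}\log\max_{X\in\mathcal D}\mathbb E_X\sigma$ are therefore both within $C\sqrt\delta$ of $W_0-\min_jW_{0j}$.

These two limits do not depend on $\delta$. So they coincide, and their common value $\mathcal A_\alpha$ is the inner limit in (S10).

We have $\mathcal A_\alpha\le C_*$ by (S6). Since $T$ maps $[\alpha,\beta]$ into its interior, $\min c_0>0$. The exit probability per step is at most $e^{-n(\min c_0-o(1))}$, so $\mathcal A_\alpha>0$.

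*Step 4: from exit to extinction.* Start in $\mathcal B$. The probability of exiting $\mathcal D$ with $u\ge\beta$ or $s>M$ is at most

$$
\mathbb E\sigma\cdot e^{-n(C_*+1-o(1))}\to0 .
$$

Otherwise the state at time $\sigma$ has $u<\alpha$ and $s\le M$. This includes the case $\sigma=0$. By (S3) and Lemma 3, silence then follows within $\lceil Mn\rceil$ steps with probability at least $e^{-n(2\alpha+o(1))}$. Lemma 2 with $\zeta=\sigma+\lceil Mn\rceil$ gives

$$
\mathbb E_X\tau\le C\log(2+s)+e^{n(\mathcal A_\alpha+2\alpha+o(1))}. \tag{S13}
$$

Apply this to states in the domain of a second window, with lower end $\tilde\alpha$. It gives $\mathcal A_{\tilde\alpha}\le\mathcal A_\alpha+2\alpha$. Hence $\mathcal A_\alpha$ converges as $\alpha\to0$ to a limit $\mathcal A$ that does not depend on $\beta$, and

$$
0<\mathcal A_\alpha\le\mathcal A\le\mathcal A_\alpha+2\alpha .
$$

Step 3 and (S13) now prove Eq. (2). Formula (S10) involves only $c$, so $\mathcal A$ depends only on $(p,\lambda,g)$. ∎

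### C. Stable activity

Assume that $T$ is nondecreasing on $(0,u^*]$. The intervals $T^d([\alpha,\beta])$ decrease to an interval $[v_-,v_+]$ that contains $u^*$ and is mapped onto itself.

We have $T(v)\le u^*$ for $v\le u^*$, and $T(v)<v$ for $v>u^*$. Since $v_+$ has a preimage in the interval, $v_+=u^*$. Then $T(v)>v$ for $v<u^*$ forces $v_-=u^*$. Thus $T^d\to u^*$ uniformly on $[\alpha,\beta]$.

The cycles in Step 1 follow $T$ with error at most $\delta$ per step. They therefore lie within some $\eta(\delta)\to0$ of $u^*$. Delete the edge out of $j^*$, and join the remaining cycles as in Step 1, directing the first one to $j^*$. This gives

$$
W_{0j^*}\le C(\delta+\eta^2)\to0,\qquad\text{so}\qquad\mathcal A_\alpha=\lim_{\delta\to0}W_0 .
$$

Let $V_\delta$ be the cost of the cheapest path from $j^*$ to $0$. Then

$$
V_\delta\le W_0\le V_\delta+W_{0j^*}.
$$

The first inequality holds because every forest rooted at $0$ contains such a path. For the second, take an optimal forest rooted at $\{0,j^*\}$ and replace the outgoing edges along a cheapest simple path.

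By continuity of the costs, $V_\delta$ converges to the infimum cost of finite sequences that start at $u^*$ and leave $[\alpha,\beta)$. This infimum therefore equals $\mathcal A_\alpha$.

Leaving at the top costs more than $C_*+1>\mathcal A_\alpha$. After leaving at the bottom, a jump to zero costs at most $p\alpha$. So the infimum in Eq. (5) lies between $\mathcal A_\alpha$ and $\mathcal A_\alpha+p\alpha$. Letting $\alpha\to0$ proves Eq. (5).

Now take initial states as in Theorem 2. By (S7), we can choose $\alpha,\beta,M$ so that they lie in $\mathcal D$. Lemma 4 gives, uniformly on $\mathcal D$ and in probability,

$$
s'-u(X)\to0,\qquad u(X')-T(u(X))\to0 .
$$

With probability tending to one, the process thus enters cell $j^*$ within a bounded number of steps, without leaving $\mathcal D$. Given $\varepsilon>0$, take $\alpha$ and then $\delta$ small. Equations (S11) and (S12) give

$$
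\mathbb P\big(\sigma>e^{n(\mathcal A-\varepsilon)}\big)\to1 .
$$

The matching upper bound on $\tau$ follows from (S13) and Markov's inequality.

For the times $t$ in Theorem 2 and any fixed $d$, we have $X[t-d]\in\mathcal D$ with probability tending to one. Then $s[t]$ is close to $T^{d-1}(u(X[t-d]))$, which is uniformly close to $u^*$ for large $d$. This proves $K\rho[t]\to u^*$. ∎

### D. Expansion near the absorbing transition

Here $o(1)$ refers to $R\downarrow1$. Put $b=q\min(g,1)$. Summing the terms with at most two Poisson events gives

$$
T(u)/u=R[1-bu+O(u^2)].
$$

Hence $u^*\sim(R-1)/b$. By the mean value theorem, uniformly on $(0,2u^*]$,

$$
u-T(u)=(1+o(1))\,b\,u\,(u-u^*). \tag{S14}
$$

It remains to show that $\mathcal A\sim pb\,u^{*2}$.

*Upper bound.* Suppose $u\le u^*$ and $z=v-T(u)=o(u)$. Keep $y=qu$ and adjust $x$ to produce the drive $v$. By (S7), $x-pu=(1+o(1))pz$, so

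$$
c(u,v)\le(1+o(1))\,pz^2/(2u).
$$

Take $u_1$ just below $u^*$, and set $u_{t+1}=2u_t-T(u_t)$. By (S14), this sequence stays positive and decreases to zero. Its step from $u_t$ has $z=-2(u_t-u_{t+1})$, and so costs at most

$$
(1+o(1))\,2pb\,(u^*-u_t)(u_t-u_{t+1})\le(1+o(1))\int_{u_{t+1}}^{u_t}2pb\,(u^*-v)\,dv .
$$

The initial step from $u^*$ to $u_1$ and a final jump to zero can be made arbitrarily cheap. Summing gives $\mathcal A\le(1+o(1))\,pb\,u^{*2}$.

*Lower bound.* Let $U(v)=pb\min\{(v-u^*)^2,u^{*2}\}$, and fix a small $\eta>0$. We claim that, for all $u>0$ and $v=\lambda F(x,y)$,

$$
U(v)-U(u)\le(1+C\eta+o(1))\,H_u(x,y). \tag{S15}
$$

This is trivial for $u\ge2u^*$, where $U$ is maximal. For $u<2u^*$, write $(x,y)=(pu+\xi_1,qu+\xi_2)$ and consider two cases.

First suppose $\max|\xi_i|>\eta u$. Since $H$ is homogeneous of degree one in $(x,y,u)$, we have $u\le C_\eta H$. Also $h(x|m)\ge x-(e-1)m$ gives $x\le H+2pu$. So $|v-u|\le\lambda x+u\le C_\eta H$. The Lipschitz constant of $U$ is $2pbu^*=o(1)$, and (S15) follows.

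Now suppose $\max|\xi_i|\le\eta u$, and put $z=v-T(u)$. Taylor's formula and (S7) give

$$
H\ge(1-C\eta)\Big(\frac{\xi_1^2}{2pu}+\frac{\xi_2^2}{2qu}\Big),\qquad|z|\le\lambda(|\xi_1|+Cu|\xi_2|).
$$

By the Cauchy–Schwarz inequality, $H\ge(1-C\eta-o(1))\,pz^2/(2u)$.

Put $w=u-u^*$ and $\chi=u-T(u)$, so that $v-u^*=w+z-\chi$. Then

$$
U(v)-U(u)\le p\,[\,2bwz-2bw\chi+b(z-\chi)^2\,].
$$

The arithmetic–geometric mean inequality and (S14) give

$$
\begin{aligned}
2bwz&\le\frac{z^2}{2(1-\eta)u}+2(1-\eta)b^2w^2u,\\
2bw\chi&=(2+o(1))\,b^2w^2u,\\
b(z-\chi)^2&\le o(1)\,\big(z^2/u+b^2w^2u\big).
\end{aligned}
$$

For $R$ close to $1$, the terms in $b^2w^2u$ have a nonpositive sum. The remaining terms give (S15).

Summing (S15) along any sequence in Eq. (5) yields

$$
(1+C\eta+o(1))\,\mathcal A\ge U(0)-U(u^*)=pb\,u^{*2}.
$$

Letting $R\downarrow1$ and then $\eta\downarrow0$ proves Eq. (6), and completes Theorem 2. ∎
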